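\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\begin{document}
\title{The Cost of Maintaining Genetic Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much information natural selection can keep in a genome against mutation and random drift. Hled\'ik, Barton and Tka\v{c}ik (2022) proved a general bound on the rate at which selection accumulates information, and left open a general bound on the amount that it can maintain. We prove such a bound. In a Wright--Fisher population of $N$ individuals, with $k$ parents per offspring and mutation probability $\mu$ per biallelic locus, the relative entropy between the law of a genotype and its neutral law is at most $kNC(1-\mu)/\mu$ at equilibrium, where $C$ is the cost of selection per generation. This holds for every number of loci, every genetic map and every form of selection, and it extends to other mutation models. The constant is asymptotically optimal for $k=1$, and optimal within a factor of two for $k=2$. The proof bounds product moments of the neutral process by hypercontractivity along the genealogy. We also show that the information in the whole population obeys no such bound: an additional factor, logarithmic in the genome length, is sufficient and essentially necessary.
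\end{abstract}

\section{Introduction}
An evolving population stores information in the frequencies of its genotypes. Each generation is a finite random sample of the previous one, and each copied genome is corrupted by mutation. Only selection opposes these two sources of noise, and selection is limited because it requires some individuals to leave more offspring than others. The resulting constraints have been studied since the work of Kimura \cite{kimura}, through error thresholds \cite{eigen,peck}, speed limits \cite{worden,mackay}, channel capacity \cite{watkins}, and analogies with statistical mechanics \cite{iwasa,mustonen,barton}.

We consider the Wright--Fisher model. A population consists of $N$ genomes of $L$ loci each. To form an offspring, $k$ parents are sampled with replacement, with probabilities proportional to their fitnesses. The offspring inherits each locus from one of these parents, and then each locus mutates with probability $\mu$. When all fitnesses are equal, the model is called \emph{neutral}.

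Hled\'ik, Barton and Tka\v{c}ik \cite{hbt} measured genetic information by the Kullback--Leibler (KL) divergence from the neutral model. It can be evaluated for the whole population, giving $D^X$, or for the genotype of a random individual, giving $D^G\le D^X$. The latter bounds the information in every phenotype. They also defined a cost of selection $C$, which is bounded by the variance of relative fitness, and proved that $D^X$ grows by at most $kNC$ per generation. This \emph{accumulation bound} holds for any form of selection, mutation and recombination.

At equilibrium the information does not grow, and the accumulation bound is vacuous. The question is then how much information a given cost can \emph{maintain}. This was analyzed in \cite{hbt} for a single locus and for loci in linkage equilibrium. For weak selection, and in our units, the diffusion approximation gives
\begin{equation}\label{eq:weak}
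 D^G\approx \frac{NC}{\mu(1+4N\mu)} .
\end{equation}
A general bound was left open. The difficulty is that epistasis and linkage can place information in correlations among many loci. The equilibrium law is then unknown, and with recombination even the neutral process is not reversible.

Our first contribution is a general maintenance bound,
\begin{equation}\label{eq:main}
 D^G\le \frac{1-\mu}{\mu}\,kNC .
\end{equation}
It does not depend on $L$ or on the genetic map. Selection may be strong, epistatic, frequency dependent, or variable in time. Under neutrality the genealogy is independent of the mutations, and given the genealogy the loci are independent Markov chains on forests. We bound the product moments of such chains uniformly over all forests, and transfer the bound to the selected process by a change of measure. We also show that the constant in \eqref{eq:main} cannot be improved for $k=1$, and that \eqref{eq:weak} is not itself an upper bound.

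Our second contribution concerns the population-level information. We show that $D^X$ satisfies a bound like \eqref{eq:main} with an additional factor of order $\log(NL/\mu)$, and that a factor $(\log L)^{1-o(1)}$ is unavoidable. Consequently, \eqref{eq:main} cannot be obtained by bounding $D^X$ first.

The closest earlier work is \cite{hbt}, from which we take the definitions and the bound on the cost of one generation (Lemma~\ref{lem:cost}). Watkins \cite{watkins} computed how much information can be maintained in particular models of sexual and asexual breeding. Stannat \cite{stannat} studied logarithmic Sobolev inequalities for neutral Fleming--Viot diffusions, and showed that they fail when there are infinitely many types. Caputo and Sinclair \cite{caputo} bounded the entropy produced by recombination in infinite populations. Our main tool is hypercontractivity \cite{bonami,beckner,gross}. Alternating it with H\"older's inequality along a Markov chain is a classical device of constructive field theory \cite{grs}, and its reverse form was used on trees in \cite{morss}. The passage from product moments to entropies is the duality of \cite{carlen}.

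Section~\ref{sec:model} fixes the notation and states the problem. Section~\ref{sec:geno} presents the maintenance bound, examines its tightness and compares it with \cite{hbt}. Section~\ref{sec:pop} treats the population-level information. Sections~\ref{sec:pf1}--\ref{sec:pf3} contain the proofs, and Section~\ref{sec:summary} lists the questions that remain.

\section{Notation and Problem Formulation}\label{sec:model}
\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$. Logarithms are natural, and $D(\cdot\|\cdot)$ is the KL divergence. For a vector $g$, we write $g_{\le l}=(g_1,\ldots,g_l)$ and $g_{<l}=g_{\le l-1}$. For a Markov kernel $W$ on a finite set, $Wf(a)=\sum_b W(a,b)f(b)$. If $\pi$ is the stationary law of $W$, then $\|f\|_p=(\sum_a\pi(a)|f(a)|^p)^{1/p}$. We call $W$ \emph{$\eta$-hypercontractive}, for $\eta\in(0,1)$, if
\begin{equation}\label{eq:hyper}
 \|Wf\|_q\le\|f\|_p \quad\text{for all $f$, all $p>1$, and } q=1+\frac{p-1}{\eta^2}.
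\end{equation}
Two standard examples are the following.
\begin{itemize}
\item The kernel on $\{-1,+1\}$ that flips the sign with probability $\mu\in(0,\frac12)$ is $\eta$-hypercontractive with $\eta=1-2\mu$ \cite{bonami,beckner}.
\item Let $W$ be the time-one kernel of an irreducible reversible continuous-time chain. Let $\alpha>0$ be its logarithmic Sobolev constant, the infimum of $\mathcal{E}(f,f)/\mathrm{Ent}_\pi(f^2)$, where $\mathcal{E}$ is the Dirichlet form. Then $W$ is $\eta$-hypercontractive with $\eta=e^{-2\alpha}$ \cite{gross,dsc}. This covers the reversible models of nucleotide substitution.
\end{itemize}

\subsection{Problem Formulation}
A genotype is an element of $\calA^L$, where $\calA$ is a finite set of alleles. A population is an array $x=(x(1),\ldots,x(N))$ of genotypes, and $x(j,l)$ is the allele of individual $j$ at locus $l$. Mutation at locus $l$ is described by a kernel $W_l$ with positive entries and stationary law $\pi_l$, which is $\eta_l$-hypercontractive. We put
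\begin{equation}
 \pi=\pi_1\otimes\cdots\otimes\pi_L,\qquad c_l=\frac{1-\eta_l}{1+\eta_l},\qquad c=\min_{l\in[L]}c_l .
\end{equation}
In the \emph{binary model}, $\calA=\{-1,+1\}$ and every locus flips with probability $\mu\in(0,\frac12)$. Then $\pi$ is uniform, $\eta=1-2\mu$ and $c=\mu/(1-\mu)$.

A \emph{neutral} generation has two steps. First, an inheritance map $\sigma:[N]\times[L]\to[N]$ is drawn from a fixed law, independently of the past. Then individual $j$ copies locus $l$ from individual $\sigma(j,l)$, and the $NL$ copied alleles mutate independently. The transition kernel is
\begin{equation}\label{eq:neutral}
 P(x,y)=\E_\sigma\prod_{j=1}^N\prod_{l=1}^L W_l\big(x(\sigma(j,l),l),\,y(j,l)\big).
\end{equation}
The law of $\sigma$ is arbitrary, so any genetic map, mating system or spatial structure is allowed. Since $P$ has positive entries, it has a unique stationary law $\varphi$, which is positive and attracts every initial law. Under $\varphi$, each individual has genotype law $\pi$, because given the inheritance maps its loci evolve independently along their own ancestral lines.

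Let $X_0,X_1,\ldots$ be any random sequence of populations. Let $G_t$ be the genotype of a uniformly chosen member of $X_t$, and let $\psi_t$ and $q_t$ be the laws of $X_t$ and $G_t$. The \emph{population-level} and \emph{genotype-level} information are
\begin{equation}
 D^X_t=D(\psi_t\|\varphi),\qquad D^G_t=D(q_t\|\pi).
\end{equation}
When $\psi_t$ and $\varphi$ are exchangeable, $D^X_t$ is also the divergence between the laws of the genotype frequencies, as in \cite{hbt}. By the chain rule, $D^G_t=\sum_l D_{t,l}$, where
\begin{equation}
 D_{t,l}=\E\log\frac{q_t(G_{t,l}\mid G_{t,<l})}{\pi_l(G_{t,l})}\ \ge 0 .
\end{equation}
The \emph{control cost} of generation $t$ is
\begin{equation}
 K_t=\E\, D\big(\Prob[X_t\in\cdot\mid X_0,\ldots,X_{t-1}]\,\big\|\,P(X_{t-1},\cdot)\big).
\end{equation}

Our main example is the \emph{Wright--Fisher model with selection}. The members of $X_{t-1}$ have relative fitnesses $w_t(1),\ldots,w_t(N)\ge0$ with average $1$. These may depend on the whole history and on external randomness. Each offspring independently draws $k$ parents, choosing individual $i$ with probability $w_t(i)/N$ at each draw. It then assigns its loci to these parents by a random pattern with a fixed law, and mutates. The case $w_t\equiv1$ has the form \eqref{eq:neutral} and is the neutral reference. Asexual reproduction is $k=1$, and sexual reproduction is $k=2$. The \emph{cost of selection} is
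\begin{equation}
 C_t=\E\,\frac1N\sum_{i=1}^N w_t(i)\log w_t(i).
\end{equation}
By Jensen's inequality, $C_t\le\log(1+V_t)\le V_t$, where $V_t$ is the expected variance of relative fitness. The two costs are related as follows.

\begin{lemma}[\cite{hbt}]\label{lem:cost}
In the Wright--Fisher model with selection, $K_t\le kNC_t$.
\end{lemma}
\begin{proof}
Condition on the history and on $w_t$. The $kN$ parents are independent, and the divergence of each from the uniform law is $\frac1N\sum_i w_t(i)\log w_t(i)$. Given the parents, $X_t$ is generated as in the neutral model. Apply data processing, and then remove the conditioning on $w_t$ by convexity.
\end{proof}

For a stationary process we drop the index $t$. Our goal is to bound $D^G$ in terms of $C$, $N$ and the mutation rate, with no assumption on the fitnesses, the genetic map or $L$.

\section{Genotype-Level Information}\label{sec:geno}
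The main result applies to every process, whether or not it is stationary. It is proved in Section~\ref{sec:pf1}.

\begin{theorem}\label{thm:main}
For every neutral kernel \eqref{eq:neutral}, every random sequence of populations and every $T\ge1$,
\begin{equation}\label{eq:thm}
 \sum_{t=1}^T\sum_{l=1}^L c_l\,D_{t,l}\ \le\ D^X_0+\sum_{t=1}^T K_t .
\end{equation}
\end{theorem}

Thus, holding one nat at locus $l$ for one generation costs at least $c_l$, however the information is encoded. The term $D^X_0$ is at most $\log(1/\min_x\varphi(x))$, so it vanishes in time averages. Lemma~\ref{lem:cost} then gives the maintenance bound.

\begin{corollary}\label{cor:main}
In the Wright--Fisher model with selection,
\begin{equation}\label{eq:cor}
 \limsup_{T\to\infty}\frac1T\sum_{t=1}^T D^G_t\ \le\ \frac{kN}{c}\,\limsup_{T\to\infty}\frac1T\sum_{t=1}^T C_t .
\end{equation}
In particular, a stationary population in the binary model satisfies
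\begin{equation}\label{eq:corbin}
 D^G\le\frac{1-\mu}{\mu}\,kNC\le\frac{1-\mu}{\mu}\,kN\log(1+V).
\end{equation}
\end{corollary}

The bound has two direct readings. First, suppose that selection keeps a set of genotypes of neutral probability $e^{-b}$ at mean frequency $f$. Data processing gives $D^G\ge fb-\log2$, so the cost must satisfy $C\ge c\,(fb-\log 2)/(kN)$. Second, suppose that the selection rule is determined by a random variable $U$, such as an environment or a breeder's target. Apply \eqref{eq:thm} given $U$ and average over $U$. Since $I(U;G_t)\le\E D(q_{t|U}\|\pi)$, the bound \eqref{eq:cor} also holds with the mutual information $I(U;G_t)$ in place of $D^G_t$.

Diploid populations are covered as well. Let $N$ count haplotypes, and let each new haplotype be a recombinant of the two haplotypes of one selected parent. The proof of Lemma~\ref{lem:cost} gives $K_t\le NC_t$, where the cost is averaged over the diploid individuals. Hence \eqref{eq:cor} holds with $k=1$ for the information in a haplotype.

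Theorem~\ref{thm:main} rests on the following bound on product moments, which involves only the neutral process.

\begin{proposition}\label{prop:moment}
Let $(X_t)$ be the stationary neutral chain. For $t\in[T]$ and $l\in[L]$, let $h_{t,l}:\calA^l\to[0,\infty)$ satisfy $\sum_a\pi_l(a)h_{t,l}(g_{<l},a)=1$ for every $g_{<l}$. Then
\begin{equation}\label{eq:moment}
 \E\prod_{t=1}^T\prod_{j=1}^N\prod_{l=1}^L h_{t,l}\big(X_t(j)_{\le l}\big)^{c_l/N}\le1 .
\end{equation}
\end{proposition}

The factors in \eqref{eq:moment} are strongly dependent, because individuals share ancestors. H\"older's inequality alone would require exponents that shrink like $1/T$. Mutation allows exponents that do not depend on $T$.

The next theorem addresses tightness, and is proved in Section~\ref{sec:pf2}. With a fixed fitness function, the population is a Markov chain with positive transition probabilities, and $D^G$ and $C$ refer to its stationary law.

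\begin{theorem}\label{thm:tight}
Consider the binary Wright--Fisher model.
\begin{enumerate}
\item[(a)] Let $L=1$ and $N\ge2$, and let the alleles $\pm1$ have fitnesses $1\pm s$. For every $k$,
\begin{equation}\label{eq:tight}
 \lim_{s\to0}\frac{D^G}{C}=\frac{1-\mu}{\mu}\cdot\frac{(N-1)(1-2\mu)^2}{1+4(N-1)\mu(1-\mu)} .
\end{equation}
\item[(b)] Let $k=1$. For every $\mu$ and every $L\ge2$, there is a fixed positive fitness function on $\{-1,+1\}^L$ such that
\begin{equation}
 \lim_{N\to\infty}D^G\ge\frac{(1-2\mu)^4}{2}\,L,\qquad \lim_{N\to\infty}C\le\log(2L).
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) is the exact finite-population form of \eqref{eq:weak}. As $N\to\infty$ with $N\mu\to0$, its right-hand side is asymptotic to $N(1-\mu)/\mu$. So the constant in \eqref{eq:corbin} is asymptotically optimal for $k=1$, and within a factor of two of optimal for $k=2$. The constant $c$ in \eqref{eq:thm} is also asymptotically optimal for arbitrarily large amounts of information. To see this, let every locus choose its own parent and run $L$ independent copies of the chain in part (a), which multiplies both $D^G$ and $K$ by $L$.

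\subsection{Comparison with \cite{hbt}}
The accumulation bound of \cite{hbt} reads $D^X_t-D^X_{t-1}\le kNC_t$. Summed over time, it bounds the information at the final generation by the total cost, and this bound grows linearly with $T$. Theorem~\ref{thm:main} uses the same total cost to bound the \emph{sum} of the genotype-level information over all generations. This is what makes it informative at equilibrium.

The maintenance analysis of \cite{hbt} assumes linkage equilibrium. Corollary~\ref{cor:main} needs no such assumption and no diffusion limit. Together with Theorem~\ref{thm:tight}(a), it shows that for $N\mu\ll1$ no use of epistasis, linkage or varying selection is more efficient than weak directional selection by more than an asymptotic factor of $k$.

For $N\mu\gg1$ the situation is different. The efficiency $D^G/C$ in \eqref{eq:weak} saturates at $1/(4\mu^2)$ as $N\to\infty$. By Theorem~\ref{thm:tight}(b), a fixed fitness landscape can instead have efficiency of order $L/\log L$. In that example a rare class of mutation-free genomes is protected, and the bulk of the population is continually replaced by its recent descendants. Hence \eqref{eq:weak} is not a general upper bound, and the factor $N$ in \eqref{eq:corbin} cannot be replaced by a bounded function of $N$.

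\section{Population-Level Information}\label{sec:pop}
Since $D^G\le D^X$, one may ask whether \eqref{eq:corbin} already holds for $D^X$. It does not. A population of long genomes records its own genealogy, and the distance between two genomes reveals their coalescence time up to order $(\log L)/\mu$ generations. Selection can therefore store information in the genealogy for longer than it can in a genotype. The following result, proved in Section~\ref{sec:pf3}, quantifies this effect.

\begin{theorem}\label{thm:pop}
Consider the binary model.
\begin{enumerate}
\item[(a)] For every random sequence of populations and all $t\ge\tau\ge1$,
\begin{equation}\label{eq:popfinite}
 D^X_t\le\sum_{s=t-\tau+1}^{t}K_s+NL(1-2\mu)^{\tau-1}\log\frac1\mu .
\end{equation}
In particular, a stationary Wright--Fisher population satisfies
\begin{equation}\label{eq:popstat}
 D^X\le\Big(2+\frac1{2\mu}\log\frac{NL}{\mu}\Big)kNC+1 .
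\end{equation}
\item[(b)] Fix $\mu$ and let $k=1$. As $L\to\infty$, there are stationary Wright--Fisher populations with frequency-dependent fitnesses such that
\begin{equation}
 N=O(\log\log L),\qquad C\le\log N,\qquad D^X=\Omega\Big(\frac{\log L}{\log\log L}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

In part (b), $D^X/(NC)\ge(\log L)^{1-o(1)}$. The logarithm in \eqref{eq:popstat} therefore cannot be replaced by $(\log L)^{1-\delta}$ for any $\delta>0$. In the same populations, Corollary~\ref{cor:main} gives $D^G=O(N\log N)$, which is of much smaller order than $D^X$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf1}
We first treat one locus on a fixed genealogy. We then derive Proposition~\ref{prop:moment}, and finally change measure.

\subsection{One locus}
Consider a forest with vertices $(t,j)$, where $t_0\le t\le T$ and $j\in[N]$. We call $t$ the level of the vertex. The vertices of level $t_0$ are the roots, and every other vertex has one parent, in the preceding level. Write $\mathrm{ch}(v)$ for the set of children of $v$, which may be empty.

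\begin{lemma}\label{lem:forest}
Let $W$ be $\eta$-hypercontractive with stationary law $\pi$, and let $c=(1-\eta)/(1+\eta)$. Let the roots carry independent values $Z_v$ with law $\pi$, and let values be passed along the edges independently through $W$. If $h_v\ge0$ and $\sum_a\pi(a)h_v(a)=1$ for every vertex $v$, then
\begin{equation}
 \E\prod_v h_v(Z_v)^{c/N}\le1 .
\end{equation}
\end{lemma}
\begin{proof}
For $a\in[0,1]$, define
\begin{equation}
 \phi(a)=\frac{\eta^2a}{1-(1-\eta^2)a}.
\end{equation}
Taking $p=1/a$ in \eqref{eq:hyper} gives
\begin{equation}\label{eq:hyperphi}
 \|Wf\|_{1/\phi(a)}\le\|f\|_{1/a},\qquad 0<a<1 .
\end{equation}
The function $\phi$ is increasing and convex, with $\phi(0)=0$. Hence $\sum_i\phi(a_i)\le\phi(\sum_i a_i)$ for nonnegative $a_i$ with $\sum_i a_i\le1$. For $a^*=1/(1+\eta)<1$ we have $\phi(a^*)=\eta/(1+\eta)$, so that
\begin{equation}\label{eq:fixed}
 c+\phi(a^*)=a^* .
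\end{equation}

Starting from level $T$ and moving toward the roots, assign to each vertex the number
\begin{equation}\label{eq:av}
 a_v=\frac cN+\sum_{u\in\mathrm{ch}(v)}\phi(a_u).
\end{equation}
Let $A_t$ be the sum of $a_v$ over level $t$. We claim that $A_t\le a^*$, which also shows that \eqref{eq:av} is well defined and that $0<a_v<1$. Indeed, $A_T=c\le a^*$. Every vertex of level $t+1$ has exactly one parent, so $A_{t+1}\le a^*$ implies
\begin{equation}
 A_t=c+\sum_{u\text{ in level }t+1}\phi(a_u)\le c+\phi(A_{t+1})\le c+\phi(a^*)=a^* .
\end{equation}

Let $F_v(z)$ be the conditional expectation, given $Z_v=z$, of the product of $h_u(Z_u)^{c/N}$ over $v$ and all its descendants $u$. The subtrees of distinct children are independent given $Z_v$, and so
\begin{equation}
 F_v=h_v^{c/N}\prod_{u\in\mathrm{ch}(v)}WF_u .
\end{equation}
We show that $\|F_v\|_{1/a_v}\le1$, again by induction from level $T$. We have
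\begin{align}
 \|F_v\|_{1/a_v}
 &\le\big\|h_v^{c/N}\big\|_{N/c}\prod_{u\in\mathrm{ch}(v)}\|WF_u\|_{1/\phi(a_u)} \label{eq:holder}\\
 &\le\prod_{u\in\mathrm{ch}(v)}\|F_u\|_{1/a_u}\ \le\ 1. \label{eq:step}
\end{align}
Here \eqref{eq:holder} is H\"older's inequality, whose exponents match by \eqref{eq:av}. In \eqref{eq:step} we used $\|h_v^{c/N}\|_{N/c}=\|h_v\|_1^{c/N}=1$, then \eqref{eq:hyperphi}, and then the induction hypothesis. Finally, the trees are independent and $1/a_v\ge1$, so
\begin{equation}
 \E\prod_v h_v(Z_v)^{c/N}=\prod_{v\text{ root}}\|F_v\|_1\le\prod_{v\text{ root}}\|F_v\|_{1/a_v}\le1 .
\end{equation}
\end{proof}

\subsection{Proof of Proposition \ref{prop:moment}}
Fix $t_0\le0$. Start the neutral chain at time $t_0$ from $N$ independent genotypes with law $\pi$, and set $h_{t,l}\equiv1$ for $t\le0$. Condition on the inheritance maps $\sigma_{t_0+1},\ldots,\sigma_T$. For each locus $l$, they define a forest in which the parent of $(t,j)$ is $(t-1,\sigma_t(j,l))$. Under this conditioning, the arrays
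\begin{equation}
 Z^{(l)}=\big(X_t(j,l)\big)_{t_0\le t\le T,\ j\in[N]},\qquad l\in[L],
\end{equation}
are independent. Moreover, $Z^{(l)}$ has the law described in Lemma~\ref{lem:forest}, with kernel $W_l$.

Write the product in \eqref{eq:moment} as $H_1H_2\cdots H_L$, where $H_l$ collects the factors with index $l$. Then $H_l$ is a function of $Z^{(1)},\ldots,Z^{(l)}$. Given $Z^{(1)},\ldots,Z^{(l-1)}$, each function $a\mapsto h_{t,l}(X_t(j)_{<l},a)$ is fixed, nonnegative, and has mean $1$ under $\pi_l$. Lemma~\ref{lem:forest} therefore yields
\begin{equation}
 \E\big[H_l\,\big|\,\sigma_{t_0+1},\ldots,\sigma_T,\,Z^{(1)},\ldots,Z^{(l-1)}\big]\le1 .
\end{equation}
Applying this for $l=L,L-1,\ldots,1$, and averaging over the inheritance maps, we obtain $\E[H_1\cdots H_L]\le1$. As $t_0\to-\infty$, the law of $(X_1,\ldots,X_T)$ converges to its stationary version. The state space is finite, so the inequality passes to the limit. \qed

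\subsection{Change of measure}
Let $\mathsf{Q}$ be the law of $(X_0,\ldots,X_T)$ for the given process, and let $\mathsf{P}$ be its law for the stationary neutral chain. By the chain rule,
\begin{equation}\label{eq:path}
 D(\mathsf{Q}\|\mathsf{P})=D^X_0+\sum_{t=1}^TK_t .
\end{equation}
Choose
\begin{equation}
 h_{t,l}(g_{\le l})=\frac{q_t(g_l\mid g_{<l})}{\pi_l(g_l)}
\end{equation}
when $q_t(g_{<l})>0$, and $h_{t,l}(g_{\le l})=1$ otherwise. These functions satisfy the hypothesis of Proposition~\ref{prop:moment}. Let $H$ be the product in \eqref{eq:moment}. Since $q_t$ is the average over $j$ of the laws of $X_t(j)$ under $\mathsf{Q}$, the variable $H$ is positive $\mathsf{Q}$-almost surely, and
\begin{equation}\label{eq:logH}
 \E_{\mathsf{Q}}\log H=\sum_{t=1}^T\sum_{l=1}^Lc_l\,D_{t,l}.
\end{equation}
By Jensen's inequality and Proposition~\ref{prop:moment},
\begin{equation}
 \E_{\mathsf{Q}}\log H-D(\mathsf{Q}\|\mathsf{P})=\E_{\mathsf{Q}}\log\frac{H\,\mathsf{P}}{\mathsf{Q}}\le\log\E_{\mathsf{P}}H\le0 .
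\end{equation}
Substituting \eqref{eq:path} and \eqref{eq:logH} gives \eqref{eq:thm}. \qed

\section{Proof of Theorem \ref{thm:tight}}\label{sec:pf2}
Throughout this section and the next, $\eta=1-2\mu$.

\subsection{Weak selection at one locus}
With one locus, each offspring copies a single parent, whatever the value of $k$. Let $m$ be the average allele in the population. An individual with allele $g$ has relative fitness
\begin{equation}
 w=\frac{1+sg}{1+sm}=1+\frac{s(g-m)}{1+sm}.
\end{equation}
A selected parent thus has mean allele $m+s(1-m^2)/(1+sm)$, and mutation multiplies this mean by $\eta$. The stationary law is continuous in $s$. Put $B=\E_\varphi[1-m^2]$. As $s\to0$, stationarity gives
\begin{equation}
 (1-\eta)\,\E m=\eta s\,(B+o(1)).
\end{equation}
Expanding the two divergences to second order,
\begin{equation}
 D^G=\frac{(\E m)^2}{2}\,(1+o(1)),\qquad C=\frac{s^2}{2}\,(B+o(1)).
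\end{equation}

It remains to find $B$. Under neutrality, the next average $m'$ is the mean of $N$ conditionally independent signs with expectation $\eta m$. Hence $\E[1-m'^2\mid m]=(1-\frac1N)(1-\eta^2m^2)$, and stationarity gives
\begin{equation}
 B=\frac{(N-1)(1-\eta^2)}{1+(N-1)(1-\eta^2)}>0 .
\end{equation}
It follows that
\begin{equation}
 \lim_{s\to0}\frac{D^G}{C}=\frac{\eta^2B}{(1-\eta)^2}=\frac{1+\eta}{1-\eta}\cdot\frac{(N-1)\eta^2}{1+(N-1)(1-\eta^2)},
\end{equation}
which is \eqref{eq:tight}. \qed

\subsection{A landscape with unbounded efficiency}
Let $M=W_1\otimes\cdots\otimes W_L$ be the mutation kernel on genotypes. Let $\nu_0$ be the point mass at $(+1,\ldots,+1)$, and put $\nu_1=\nu_0M$ and $\nu_2=\nu_1M$. Define
\begin{equation}
 p=\tfrac1L\nu_0+\big(1-\tfrac1L\big)\nu_1,\qquad q=pM=\tfrac1L\nu_1+\big(1-\tfrac1L\big)\nu_2 .
\end{equation}
Give genotype $g$ the fitness $f(g)=p(g)/q(g)>0$.

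If the current genotype frequencies are $r$, the next generation consists of $N$ independent samples from
\begin{equation}
 \Psi(r)=\frac{(rf)M}{\sum_g r(g)f(g)} .
\end{equation}
The map $\Psi$ is continuous on the simplex, and $\Psi(q)=q$. It is the normalized action of a matrix with positive entries. By the Perron--Frobenius theorem, $\Psi^n(r)\to q$ for every $r$.

The next frequency vector differs from $\Psi(r)$ by at most $1/N$ in mean square. Hence every weak limit, as $N\to\infty$, of the stationary laws of the frequency vector is invariant under $\Psi$. Such a limit must be the point mass at $q$. The genotype law is the expected frequency vector, and the cost is the expectation of a continuous function of it. Therefore $D^G\to D(q\|\pi)$ and $C\to D(p\|q)$.

Under $q$, every locus has mean at least $\eta^2$. Superadditivity of the divergence from a product measure, followed by Pinsker's inequality at each locus, gives $D(q\|\pi)\ge L\eta^4/2$. On the other hand, $q\ge\nu_1/L$, so
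\begin{align}
 D(p\|q)&\le\log L+D(p\|\nu_1)\\
 &\le\log L+\tfrac1L D(\nu_0\|\nu_1)\label{eq:convex}\\
 &=\log L+\log\frac1{1-\mu}\ \le\ \log(2L),
\end{align}
where \eqref{eq:convex} follows from convexity. \qed

\section{Proof of Theorem \ref{thm:pop}}\label{sec:pf3}
\subsection{The upper bound}
We first show that the neutral chain forgets its initial state in ratio. Fix the inheritance maps of $\tau$ generations, a locus, and the alleles at this locus in generation $\tau$. For a vertex $v$ of level less than $\tau$ in the resulting forest, let $\Lambda_v(a)>0$ be the probability, given that $v$ carries allele $a$, that its descendants in level $\tau$ carry the prescribed alleles. Put
\begin{equation}
 \ell_v=\Big|\log\frac{\Lambda_v(+1)}{\Lambda_v(-1)}\Big| .
\end{equation}
Each vertex of level $\tau$ contributes at most $\log\frac{1-\mu}{\mu}$ to the value of its parent. So the sum of $\ell_v$ over level $\tau-1$ is at most $N\log(1/\mu)$.

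At lower levels, $\Lambda_v=\prod_{u\in\mathrm{ch}(v)}W\Lambda_u$, where $W$ is the flip kernel. This is the usual likelihood recursion on a tree, and
\begin{equation}
 \Big|\log\frac{W\Lambda_u(+1)}{W\Lambda_u(-1)}\Big|=2\artanh\Big(\eta\tanh\frac{\ell_u}{2}\Big)\le\eta\,\ell_u ,
\end{equation}
because $\artanh$ is convex on $[0,1)$ and vanishes at $0$. The sum of $\ell_v$ over the roots is therefore at most $N\eta^{\tau-1}\log(1/\mu)$.

Put $\varepsilon=NL\eta^{\tau-1}\log(1/\mu)$. Multiplying over the loci and averaging over the inheritance maps, we obtain $P^\tau(x,y)\le e^{\varepsilon}P^\tau(x',y)$ for all $x,x',y$. Averaging over $x'$ with law $\varphi$ gives
\begin{equation}\label{eq:forget}
 P^\tau(x,y)\le e^{\varepsilon}\varphi(y).
\end{equation}

Now compare the given process with the one that agrees with it until time $t-\tau$ and is neutral afterwards. The latter has law $\rho=\psi_{t-\tau}P^\tau$ at time $t$. By the chain rule and data processing, $D(\psi_t\|\rho)\le\sum_{s=t-\tau+1}^tK_s$. By \eqref{eq:forget}, $\rho\le e^\varepsilon\varphi$, so $D^X_t\le D(\psi_t\|\rho)+\varepsilon$. This proves \eqref{eq:popfinite}.

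For \eqref{eq:popstat}, take $\tau=1+\lceil\frac1{2\mu}\log\frac{NL}{\mu}\rceil$. Then $\varepsilon\le\mu\log(1/\mu)<1$, and Lemma~\ref{lem:cost} completes the proof. \qed

\subsection{The lower bound}
Define the overlap of two genotypes by $\langle g,g'\rangle=\frac1L\sum_lg_lg'_l$, and let $R(x)$ be the smallest overlap of two members of $x$. Put $\varepsilon=L^{-1/4}$ and $S=\{x:R(x)\le\varepsilon\}$. Let $s$ be the largest integer with $\eta^{2s}\ge2\varepsilon$, and let $m$ be the smallest integer with $\eta^{2m}\le\varepsilon/2$. Both are asymptotic to $\log L/(8\log(1/\eta))$. Set
\begin{equation}
 N=\lceil\log_2m\rceil+3 .
\end{equation}

Selection acts as follows. Among the pairs of genotypes present in $x$ that attain $R(x)$, take the lexicographically first pair $(g,g')$. Each offspring tosses a fair coin, and copies a uniformly chosen carrier of $g$ on heads, or of $g'$ on tails. The resulting fitness of an individual depends only on its genotype and on the genotype frequencies. Relative fitnesses are at most $N$, so $C\le\log N$. The chain has positive transition probabilities, and we denote its stationary law by $\psi$.

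We first bound $\psi(S)$ from below. Let $E_t$ be the event that both sides of the coin appear in generation $t$, so that $\Prob[E_t^c]=2^{1-N}$. On $E_t$, write the overlap of the first heads offspring and the first tails offspring as $\eta^2R(X_{t-1})+\xi_t$. Off $E_t$, put $\xi_t=0$. On $E_t$, given the past and the coins, $\xi_t$ is an average of $L$ independent centered variables of variance at most $1$. Hence $\E|\xi_t|\le L^{-1/2}$. On $E_1\cap\cdots\cap E_m$, iterating $R(X_t)\le\eta^2R(X_{t-1})+|\xi_t|$ gives
\begin{equation}
 R(X_m)\le\eta^{2m}+\sum_{t=1}^m\eta^{2(m-t)}|\xi_t| .
\end{equation}
By stationarity, the union bound and Markov's inequality,
\begin{equation}\label{eq:psiS}
 1-\psi(S)\le m2^{1-N}+\frac{2L^{-1/2}}{\varepsilon(1-\eta^2)}\le\frac14+\frac{2L^{-1/4}}{1-\eta^2}\le\frac12
\end{equation}
for all large $L$.

We next bound $\varphi(S)$ from above. Under neutrality, two given individuals have no common ancestor in the last $s$ generations with probability $(1-1/N)^s\le e^{-s/N}$. Suppose instead that their latest common ancestor lived $r\le s$ generations ago. Given the genealogy, their overlap is then an average of $L$ independent signs with mean $\eta^{2r}\ge2\varepsilon$. By Hoeffding's inequality, it is at most $\varepsilon$ with probability at most $e^{-L\varepsilon^2/2}$. A union bound over the pairs gives, for all large $L$,
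\begin{equation}\label{eq:phiS}
 \varphi(S)\le N^2\big(e^{-s/N}+e^{-\sqrt L/2}\big)\le2N^2e^{-s/N}.
\end{equation}

Data processing for the indicator of $S$, together with \eqref{eq:psiS} and \eqref{eq:phiS}, yields
\begin{equation}
 D^X\ge\psi(S)\log\frac1{\varphi(S)}-\log2\ge\frac12\Big(\frac sN-\log(2N^2)\Big)-\log2 .
\end{equation}
Since $s=\Theta(\log L)$ and $N=\Theta(\log\log L)$, this is $\Omega(\log L/\log\log L)$. \qed

\section{Summary and Future Work}\label{sec:summary}
We have bounded the information that selection can maintain in a genotype by the cost of selection, the population size and the mutation rate. The bound holds for all fitnesses and genetic maps, does not depend on the genome length, and has the correct order when $N\mu$ is small. For the information in the whole population, an extra factor logarithmic in the genome length is needed, and we have determined this factor up to a term $(\log L)^{o(1)}$.

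Two questions about constants remain. For sexual haploid populations, a factor of two separates \eqref{eq:corbin} from \eqref{eq:tight}. It enters through Lemma~\ref{lem:cost}, which charges for both parents, and we do not know whether selection can exploit it. For $N\mu\gg1$, Theorem~\ref{thm:tight}(b) shows that the best efficiency is unbounded in $N$, but we have not determined its growth rate. It would also be useful to treat overlapping generations with mutation only at birth, since Lemma~\ref{lem:forest} relies on every lineage mutating in every generation.

\begin{thebibliography}{99}
\bibitem{kimura} M. Kimura, ``Natural selection as the process of accumulating genetic information in adaptive evolution,'' \emph{Genet. Res.}, vol.~2, pp.~127--140, 1961.
\bibitem{eigen} M. Eigen, ``Selforganization of matter and the evolution of biological macromolecules,'' \emph{Naturwissenschaften}, vol.~58, pp.~465--523, 1971.
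\bibitem{peck} J. R. Peck and D. Waxman, ``Is life impossible? Information, sex, and the origin of complex organisms,'' \emph{Evolution}, vol.~64, pp.~3300--3309, 2010.
\bibitem{worden} R. P. Worden, ``A speed limit for evolution,'' \emph{J. Theor. Biol.}, vol.~176, pp.~137--152, 1995.
\bibitem{mackay} D. J. C. MacKay, \emph{Information Theory, Inference, and Learning Algorithms}. Cambridge Univ. Press, 2003, ch.~19.
\bibitem{watkins} C. Watkins, ``Selective breeding analysed as a communication channel: Channel capacity as a fundamental limit on adaptive complexity,'' in \emph{Proc. SYNASC}, 2008.
\bibitem{iwasa} Y. Iwasa, ``Free fitness that always increases in evolution,'' \emph{J. Theor. Biol.}, vol.~135, pp.~265--281, 1988.
\bibitem{mustonen} V. Mustonen and M. L\"assig, ``Fitness flux and ubiquity of adaptive evolution,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~107, pp.~4248--4253, 2010.
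\bibitem{barton} N. H. Barton, ``How does epistasis influence the response to selection?'' \emph{Heredity}, vol.~118, pp.~96--109, 2017.
\bibitem{hbt} M. Hled\'ik, N. Barton, and G. Tka\v{c}ik, ``Accumulation and maintenance of information in evolution,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~119, no.~36, e2123152119, 2022.
\bibitem{stannat} W. Stannat, ``On the validity of the log-Sobolev inequality for symmetric Fleming--Viot operators,'' \emph{Ann. Probab.}, vol.~28, pp.~667--684, 2000.
\bibitem{caputo} P. Caputo and A. Sinclair, ``Entropy production in nonlinear recombination models,'' \emph{Bernoulli}, vol.~24, pp.~3246--3282, 2018.
\bibitem{bonami} A. Bonami, ``\'Etude des coefficients de Fourier des fonctions de $L^p(G)$,'' \emph{Ann. Inst. Fourier}, vol.~20, no.~2, pp.~335--402, 1970.
\bibitem{beckner} W. Beckner, ``Inequalities in Fourier analysis,'' \emph{Ann. of Math.}, vol.~102, pp.~159--182, 1975.
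\bibitem{gross} L. Gross, ``Logarithmic Sobolev inequalities,'' \emph{Amer. J. Math.}, vol.~97, pp.~1061--1083, 1975.
\bibitem{grs} F. Guerra, L. Rosen, and B. Simon, ``The $P(\phi)_2$ Euclidean quantum field theory as classical statistical mechanics,'' \emph{Ann. of Math.}, vol.~101, pp.~111--259, 1975.
\bibitem{morss} E. Mossel, R. O'Donnell, O. Regev, J. E. Steif, and B. Sudakov, ``Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality,'' \emph{Israel J. Math.}, vol.~154, pp.~299--336, 2006.
\bibitem{carlen} E. A. Carlen and D. Cordero-Erausquin, ``Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities,'' \emph{Geom. Funct. Anal.}, vol.~19, pp.~373--405, 2009.
\bibitem{dsc} P. Diaconis and L. Saloff-Coste, ``Logarithmic Sobolev inequalities for finite Markov chains,'' \emph{Ann. Appl. Probab.}, vol.~6, pp.~695--750, 1996.
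\end{thebibliography}
\end{document}
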